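\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\ab}{\bar{a}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Hall}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Crit}{\mathrm{Crit}}

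\begin{document}
\title[Wall-crossings for Twisted Quiver Bundles via Torus Actions]
{Wall-crossings for Twisted Quiver Bundles\\ via Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the wall-crossing formula of Kim and Lee for the
generalized Donaldson-Thomas invariants of framed twisted quiver sheaves on a
smooth projective curve. The moduli stack is the critical locus of an algebraic
function which has weight one when the reverse arrows are rescaled. It follows
that the Behrend function contributes only a sign to each invariant, even in the
presence of strictly semistable objects. The formula then reduces to a count of
extensions. The proof uses neither the Behrend function identities of Joyce and
Song nor Joyce's theory of virtual indecomposables.
\end{abstract}

\maketitle

\section{Introduction}

A double quiver and a smooth projective curve $X$ determine an abelian category
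$\cA'$ of framed twisted quiver sheaves with the moment map relation. It carries
stability conditions indexed by $\tau\in\RR_{>0}$. In \cite[Theorem 3.8]{KL}, Kim
and Lee show how the generalized Donaldson-Thomas invariants of $\cA'$ change when
$\tau$ crosses a critical value. Their theorem extends the work of Diaconescu
\cite{Dia} and of Chuang, Diaconescu, and Pan \cite{CDP} on the ADHM quiver.

Their proof has three substantial inputs: a gauge-theoretic description of the
moduli stack as a critical locus, the two Behrend function identities of Joyce and
Song \cite{JS}, and the Lie algebra homomorphism of \cite{JS} on virtually
indecomposable stack functions. Each has since been reworked. Critical charts and
the identities can be derived from shifted symplectic geometry \cite{BBBJ, To, Bu}.
The homomorphism can be replaced by Bridgeland's Poisson map \cite{B1, B2},
together with Joyce's no-poles theorem, which has new treatments in \cite{BR, BIK}.
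As far as we know, every route to the formula still passes through the Behrend
function identities or a refinement of them. In this paper we show that they can be
left out, and we prove directly what remains.

First, we describe extensions of quiver bundles by \v{C}ech cocycles. Serre duality
then shows that the antisymmetric form of \cite{KL} is the antisymmetrization of
the Euler form $(\, ,)$ of the undoubled quiver (see Proposition~\ref{ext}).

Next, we write the moduli stack as the critical locus of an algebraic function
which is linear in the reverse arrows. At a fixed point of the $\CC^*$-action
rescaling these arrows, the Milnor monodromy is trivial. By a classical theorem of
A'Campo, the Behrend function there is $(-1)^{(\alpha,\alpha)}$, where $\alpha$ is
the numerical class (see Lemma~\ref{fixed}). A second torus action and a binomial
identity express each invariant through weighted Euler characteristics of
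varieties, to which only the fixed points contribute. Hence every invariant is its
unweighted version times an explicit sign (see Propositions~\ref{reg} and
\ref{sign}). This is the main point of the paper.

Finally, the stable objects on the two sides of a wall give conjugate elements of
the Hall algebra. Taking ordinary Euler characteristics yields the wall-crossing
formula for every quiver, twisting, framing space, and genus (see
Theorem~\ref{wall}).

Besides standard algebraic geometry and the construction of the Hall algebra, we
quote only two facts on Milnor fibers, which are stated in section~\ref{pot}. The
closest precedents for our use of the scaling action are the works of Jiang and
Thomas \cite{JT}, Maulik and Thomas \cite{MT}, and Jiang \cite{Ji}. The sources of
the individual steps are given where they occur.

\section{Homological Algebra}

In this section we describe the extensions between two quiver bundles, also in
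families. We work over $\CC$. A variety is a reduced separated scheme of finite
type, and stratifications are finite. We write $\chi$ for the topological Euler
characteristic and $\chi_X$ for the Euler characteristic of a coherent sheaf on $X$.

\subsection{Quiver sheaves}
Let $Q$ be a finite quiver with vertex set $Q_0=Q_0'\sqcup\{0\}$, arrow set $Q_1$,
and tail and head maps $t,h$. Its double $\Qb$ has a further arrow $\ab$ opposite to
each $a\in Q_1$. For $a\in Q_1$ put $\bar{\ab}=a$, $|a|=0$, and $|\ab|=1$. Fix a
nonzero finite dimensional vector space $K$, line bundles $M_a$ on $X$ for
$a\in\Qb_1$, and isomorphisms $M_a\ot M_{\ab}\cong\omega_X^\vee$ for $a\in Q_1$.

An object $E$ of $\cA'$ consists of a finite dimensional vector space $W_E$, the
sheaf $E_0=W_E\ot K\ot\cO_X$, coherent sheaves $E_i$ for $i\in Q_0'$, and maps
$\phi_a:M_a\ot E_{ta}\ra E_{ha}$ for $a\in\Qb_1$, subject to
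\begin{equation}\label{MM}
m_i(\phi):=\sum_{a\in\Qb_1:\,ha=i}(-1)^{|a|}\phi_a\phi_{\ab}=0,\qquad i\in Q_0'.
\end{equation}
Twists are suppressed in compositions, so $m_i(\phi)$ is a map
$E_i\ra E_i\ot\omega_X$. A morphism $E\ra F$ is a collection of maps $E_i\ra F_i$
commuting with the arrows, the one at the vertex $0$ being induced by a linear map
$W_E\ra W_F$. We call $E$ a {\em bundle} if all $E_i$ are locally free.

The {\em class} of $E$ is
\[ \big(\dim W_E,\ (\mathrm{rank}\,E_i,\deg E_i)_{i\in Q_0'}\big)\in
C(\cA'):=\NN\times(\NN\times\ZZ)^{Q_0'}. \]
For an object or a class, $w$ denotes the first entry, $r$ the sum of the ranks,
and $d$ the sum of the degrees. We say {\em framed} if $w=1$ and {\em unframed} if
$w=0$.

\subsection{Extensions}
For bundles $E$ and $F$, let
\[ P(E,F)=\bigoplus_{i\in Q_0'}\cHom(E_i,F_i),\quad
V(E,F)=\bigoplus_{a\in Q_1}\cHom(M_a\ot E_{ta},F_{ha}). \]
The trace pairing identifies the analogous sum over the reverse arrows with
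$V(F,E)^\vee\ot\omega_X$. By Riemann-Roch, the formulas
\begin{align*}
(E,F)&=w(E)w(F)+\chi_X(P(E,F))-\chi_X(V(E,F)),\\
\langle E,F\rangle&=(E,F)-(F,E)
\end{align*}
define bilinear forms on $C(\cA')$.

Suppose that $w(E)w(F)=0$. Let $\bC(E,F)$ be the complex
\[ P(E,F)\xrightarrow{D^0}V(E,F)\oplus\big(V(F,E)^\vee\ot\omega_X\big)
\xrightarrow{D^1}P(F,E)^\vee\ot\omega_X \]
in degrees $0,1,2$, where, with the convention $u_0=0$,
\[ (D^0u)_a=\phi^F_au_{ta}-u_{ha}\phi^E_a,\qquad
(D^1\psi)_i=\sum_{ha=i}(-1)^{|a|}(\phi^F_a\psi_{\ab}+\psi_a\phi^E_{\ab}). \]
We have $D^1D^0=0$ by \eqref{MM}. Let $h^k(E,F)$ be the dimension of the $k$-th
hypercohomology group of $\bC(E,F)$.

\begin{Prop}\label{ext}
Let $E$ and $F$ be families of bundles over a variety $S$, with $w(E)w(F)=0$.
\begin{enumerate}
\item After replacing $S$ by any piece of a suitable stratification, the numbers
$h^k=h^k(E,F)$ are constant and the stack of extensions $0\ra F\ra E'\ra E\ra0$ is
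$S\times\Af^{h^1}\times B\GG_a^{h^0}$.
\item At each point of $S$,
\[ \langle E,F\rangle=h^0(E,F)-h^1(E,F)+h^1(F,E)-h^0(F,E). \]
\end{enumerate}
\end{Prop}

\begin{proof}
(1): We may take $S$ affine and integral. Let $\check{C}$ be the total \v{C}ech
complex of $\bC(E,F)$ for a finite affine cover of $X$. An extension splits uniquely
at the vertex $0$, and we can choose splittings $E_i'=F_i\oplus E_i$ on each member
of the cover. The arrows of $E'$ are then triangular with off-diagonal entries
$\psi_a$. The relation \eqref{MM} reads $D^1\psi=0$, and changing the splittings by
$u$ changes $\psi$ by $D^0u$. So the groupoid of extensions is that of $1$-cocycles
of $\check{C}$ modulo $0$-cochains. The same holds after any affine base change.

Now $\check{C}$ is a bounded complex of flat $\cO(S)$-modules with finitely
generated cohomology. Shrink $S$ so that the cohomology is free. A choice of
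cocycles gives a quasi-isomorphism $\bigoplus_kH^k(\check{C})[-k]\ra\check{C}$, which
by flatness remains one after any base change. This proves the claim on a dense open
subset, and we conclude by noetherian induction.

(2): For local sections $\psi$ of $\bC^1(E,F)$ and $u$ of $\bC^0(F,E)$, cyclicity
of the trace gives
\[ \sum_{i\in Q_0'}\Tr\big((D^1\psi)_iu_i\big)
=\sum_{a\in\Qb_1}(-1)^{|a|}\Tr\big(\psi_a(D^0u)_{\ab}\big). \]
This identity and the one with $E,F$ exchanged show that
$\bC(E,F)\cong\bC(F,E)^\vee\ot\omega_X[-2]$. By Serre duality
$h^k(E,F)=h^{3-k}(F,E)$, so the right side of (2) is the Euler characteristic of
$\bC(E,F)$. Computed term by term, this is $(E,F)-(F,E)$.
\end{proof}

We remark that $h^0$ and $h^1$ are the dimensions of $\mathrm{Hom}$ and
$\mathrm{Ext}^1$ by (1), so $\langle\, ,\rangle$ is the form used in \cite{KL}. The
complex and the duality argument are those of \cite{Dia} and
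\cite[Proposition 2.7]{KL}. Cocycles take the place of the injective resolutions
used there.

\section{Wall-crossings}

Let $\M$ be the moduli stack of bundles in $\cA'$. We denote by $\nu$ its Behrend
function \cite{Be}, \cite[Section 4.1]{JS}, and also the pullback of this function
to any variety over $\M$.

\subsection{Chambers}\label{chamber}
For $\tau>0$, the slope of a nonzero object is
\[ \mu_\tau=\frac{d+\tau w\dim K}{r}\in(-\infty,\infty]. \]
An object $E$ is {\em $\tau$-semistable} if $\mu_\tau(F)\le\mu_\tau(E)$ for all
subobjects $0\ne F\subsetneq E$, and {\em strictly} so if moreover equality occurs.
For $\mu\in\RR$, the $\tau$-semistable objects of slope $\mu$ and the zero object
form a subcategory $\cS_{\tau,\mu}$. As for any slope function, it is closed under
kernels, cokernels, and extensions. Its nonzero objects have $r>0$.

\begin{Lemma}\label{bdd}
Fix $\tau$, $\mu$, and $r$. The objects $E\in\cS_{\tau,\mu}$ with $w(E)\le1$ and
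$r(E)\le r$ are bundles, and their sheaves $E_i$ form a bounded family. In
particular they have finitely many classes.
\end{Lemma}

\begin{proof}
We follow Nitsure's argument for Higgs bundles \cite{Ni}. The torsion of $E$
vanishes, since otherwise it is a subobject of slope $\infty$. Choose $c\ge0$ with
$\deg M_a\ge-c$ for all $a$. For $i\in Q_0'$, let $E_i^{\ge s}$ be the part of the
Harder-Narasimhan filtration of $E_i$ with slopes $\ge s$.

Suppose that $s>\max(\mu,c)$ is a Harder-Narasimhan slope of
$\bigoplus_{i\ne0}E_i$ and that no such slope lies in $[s-c,s)$. The slopes of
$M_a\ot E_{ta}^{\ge s}$ are at least $s-c>0$. So $\phi_a$ kills this sheaf if
$ha=0$, and otherwise maps it into $E_{ha}^{\ge s-c}=E_{ha}^{\ge s}$. Thus the
$E_i^{\ge s}$ form an unframed subobject of slope $>\mu$, a contradiction. Hence all
slopes are at most $\max(\mu,c)+rc$. Since $d(E)$ takes finitely many values, the
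family is bounded.
\end{proof}

In a family of finite type, destabilizing subobjects are parameterized by closed
subschemes of finitely many products of relative Quot schemes. So for a class
$\alpha$ with $w\le1$ and $r>0$, the $\tau$-semistable objects form an open substack
$\M^{ss}_\tau(\alpha)\subset\M$. It is of finite type by the lemma.

Fix a framed class $\gamma$ with $r(\gamma)>0$ and numbers
$0<\tau_-<\tau_0<\tau_+$. Put $\mu_0=\mu_{\tau_0}(\gamma)$. For $l\ge1$, let
$HN_-(\gamma,\tau_0,l)$ be the set of tuples $(\gamma_1,\dots,\gamma_l)$ of classes
with sum $\gamma$ such that $r(\gamma_j)>0$ and $\mu_{\tau_0}(\gamma_j)=\mu_0$ for
all $j$, and $\gamma_l$ is framed. Let $\Gamma$ be the set of classes occurring in
these tuples. We assume that no wall other than $\tau_0$ is crossed:
\begin{equation}\tag{$*$}\label{star}
\begin{gathered}
\text{for }\tau\in[\tau_-,\tau_+]\setminus\{\tau_0\},
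\text{ no framed object with class in }\Gamma\\
\text{is strictly $\tau$-semistable.}
\end{gathered}
\end{equation}

This is the one property of noncritical values that is required in
\cite[Section 3.1]{KL}. It can be checked on $\gamma$ alone. Call $\tau$
{\em critical} if $k\mu_\tau(\gamma)\in\ZZ$ for some integer $1\le k<r(\gamma)$.
These are the values listed in \cite[(3.1)]{KL}.

\begin{Lemma}
If $[\tau_-,\tau_+]\setminus\{\tau_0\}$ contains no critical value, then
\eqref{star} holds.
\end{Lemma}

\begin{proof}
Let a framed object of class $\alpha\in\Gamma$ be strictly $\tau$-semistable, with
$\tau\ne\tau_0$. It has an unframed subobject or quotient of the same slope, so
$k\mu_\tau(\alpha)\in\ZZ$ for some $1\le k<r(\alpha)$. Put $s=r(\gamma-\alpha)$, so
that $s\mu_0=d(\gamma-\alpha)\in\ZZ$, and put
\[ \tau'=\tau_0+\theta(\tau-\tau_0),\qquad
\theta=\frac{k(r(\alpha)+s)}{r(\alpha)(k+s)}\in(0,1]. \]
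Then $(k+s)\mu_{\tau'}(\gamma)=k\mu_\tau(\alpha)+s\mu_0\in\ZZ$, so $\tau'$ is
critical.
\end{proof}

\subsection{Potentials of weight one}\label{pot}
In this subsection $\tau>0$ is arbitrary, and $\alpha$ is a class with $w\le1$ and
$r>0$ such that $\M^{ss}_\tau(\alpha)$ is nonempty. By Lemma~\ref{bdd} we can fix a
line bundle $\mathcal{L}$ such that
\begin{equation}\label{gg}
E_i\ot\mathcal{L}\text{ is globally generated and }H^1(E_i\ot\mathcal{L})=0,
\qquad i\in Q_0',
\end{equation}
for all $E\in\cS_{\tau,\mu_\tau(\alpha)}$ with $w(E)\le1$ and $r(E)\le r(\alpha)$.
Let
\[ \Sigma(E)=W_E\oplus\bigoplus_{i\in Q_0'}H^0(E_i\ot\mathcal{L}). \]
A {\em basis} of $\Sigma(E)$ will mean a basis of each summand. For $E$ of class
$\alpha$, let $N_i$, $i\in Q_0$, be the dimensions of the summands, and put
$N=\sum N_i$ and $G=\prod GL(N_i)$. Then $\M^{ss}_\tau(\alpha)=[Y/G]$, where $Y$ is
the scheme of $\tau$-semistable objects of class $\alpha$ with a basis.

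Let $t\in\CC^*$ multiply $\phi_{\ab}$ by $t$ for every $a\in Q_1$. This preserves
\eqref{MM} and does not change the subobjects of $E$. So $G\times\CC^*$ acts on $Y$.

\begin{Prop}\label{crit}
There are a smooth $G\times\CC^*$-variety $U$ and a $G$-invariant regular function
$f$ on $U$, with $f(t\cdot u)=tf(u)$ for $t\in\CC^*$, such that $Y$ is equivariantly
isomorphic to an open subscheme of $\Crit(f)$. Moreover
$\dim U-\dim G\equiv(\alpha,\alpha)\pmod 2$.
\end{Prop}

\begin{proof}
Let $R$ parameterize collections $(W_E,E_i)$ of class $\alpha$, without arrows, with
$E_i$ locally free and satisfying \eqref{gg}, together with a basis. The bundles
$P=P(E,E)$ and $V=V(E,E)$ are defined on $X\times R$. The scheme $R$ is open in a
product of Quot schemes, and it is a $G$-torsor over the smooth stack of such
collections. So $R$ is smooth and $\dim R-\dim G=-w(\alpha)^2-\chi_X(P)$.

Choose an effective divisor $\Delta$ on $X$ such that $V(\Delta)$ has no $H^1$ on the
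fibers over $R$. Pushing $V(\Delta)\ra V(\Delta)/V$ forward to $R$ gives a
$G$-equivariant map $\partial:A^0\ra A^1$ of vector bundles. For an affine scheme $S$
and $p\in R(S)$, base change and Serre duality on $X_S=X\times S$ give
\begin{gather*}
\ker\partial_p=H^0(X_S,V),\qquad\mathrm{coker}\,\partial_p=H^1(X_S,V),\\
\ker\partial_p^\vee=H^0(X_S,V^\vee\ot\omega_X).
\end{gather*}
Let $U$ be the total space of $A^0\oplus(A^1)^\vee$, with $\CC^*$ scaling the second
summand, and define
\[ f(p,x,y)=y(\partial_px). \]
The parity statement holds because
$\mathrm{rank}\,A^0-\mathrm{rank}\,A^1=\chi_X(V)$.

A point $(p,x,y)\in U(S)$ lies in the scheme $\Crit(f)$ exactly when the coefficient
of $\varepsilon$ in $f$ vanishes on every extension $(\tilde p,\tilde x,\tilde y)$ of
the point to $S[\varepsilon]$, where $\varepsilon^2=0$. The extensions with $p$
constant give the conditions $\partial_px=0$ and $\partial_p^\vee y=0$. These say
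that $x=(\phi_a)_{a\in Q_1}$ and $y=(\phi_{\ab})_{a\in Q_1}$ are collections of
arrows.

Assume these conditions and take any extension. Let $\xi\in H^1(X_S,P)$ be the
Kodaira-Spencer class of $\tilde p$, and put $\xi_0=0$. We have
$\partial_{\tilde p}\tilde x=\varepsilon b$ for some $b$. The class of $b$ in
$H^1(X_S,V)$ is the image of $x$ under the connecting map of
$0\ra V\ra\tilde V\ra V\ra0$, where $\tilde V$ is the deformation of $V$ along
$\tilde p$. Since $\tilde V$ is glued by the action of $1+\varepsilon\xi$, this class
is $\pm(\xi_{ha}\phi_a-\phi_a\xi_{ta})_{a\in Q_1}$. Writing $\int$ for the trace map
$H^1(X_S,\omega_X)\ra\cO(S)$, we get
\begin{align*}
\pm f(\tilde p,\tilde x,\tilde y)
&=\varepsilon\sum_{a\in Q_1}\int\Tr\big((\xi_{ha}\phi_a-\phi_a\xi_{ta})\phi_{\ab}\big)\\
&=\varepsilon\sum_{i\in Q_0'}\int\Tr\big(\xi_i\,m_i(\phi)\big).
\end{align*}
Every $\xi$ occurs, because $R$ is smooth over the stack of collections. By Serre
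duality, the remaining condition is therefore exactly \eqref{MM}. So $\Crit(f)$
represents bundles of class $\alpha$ satisfying \eqref{gg}, with a basis, and $Y$ is
its semistable locus.
\end{proof}

The function $f$ is the usual local model of a shifted cotangent bundle
\cite[Section 2]{JT}. For related algebraic critical charts, see \cite{KM, Ta}.

We now quote two classical facts. Let $f$ be a holomorphic function on a complex
manifold $U$, let $f(u)=0$ and $df(u)=0$, and let $MF_u$ be the Milnor fiber of $f$
at $u$. The singularity need not be isolated.
\begin{itemize}
\item[(M1)] The Behrend function of $\Crit(f)$ takes the value
$(-1)^{\dim U}(1-\chi(MF_u))$ at $u$; see \cite[Section 1.2]{Be}.
\item[(M2)] The Lefschetz number of the monodromy on $H^*(MF_u,\QQ)$ is zero; see
A'Campo \cite{AC}.
\end{itemize}
Both are trivial if $f$ vanishes near $u$, since then $MF_u$ is empty.

\begin{Lemma}\label{fixed}
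If $u\in Y$ is fixed by a one-parameter subgroup of $G\times\CC^*$ of the form
$t\mapsto(g(t),t)$, then $\nu(u)=(-1)^{(\alpha,\alpha)}$.
\end{Lemma}

\begin{proof}
The function $f$ has weight one for this subgroup, so $f(u)=0$. Choose holomorphic
coordinates on $U$ centered at $u$ in which the circle $|t|=1$ acts unitarily. In a
small ball, $e^{i\theta}$ carries $f^{-1}(c)$ to $f^{-1}(e^{i\theta}c)$. The monodromy
is thus the action of $e^{2\pi i}=1$, and its Lefschetz number is $\chi(MF_u)$. So
$\chi(MF_u)=0$ by (M2). Since $\nu$ is $(-1)^{\dim G}$ times the Behrend function of
$Y$, we get $\nu(u)=(-1)^{\dim U-\dim G}$ from (M1).
\end{proof}

When all reverse arrows vanish, the lemma is due to Maulik and to Jiang and Thomas
\cite[Section 5]{JT}. The monodromy argument appears in \cite[Section 5]{Ji}, where
it is applied to monomial ideals on $\CC^3$.

\subsection{Hall algebras}
Let $\Hall$ be the motivic Hall algebra of $\M$ with rational coefficients
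\cite[Sections 3 and 4]{B1}. It is spanned by the classes of finite type stacks with
affine stabilizers over $\M$, subject to three rules:
\begin{itemize}
\item classes are additive in disjoint unions;
\item a representable morphism which is an equivalence on $\CC$-points identifies
two classes;
\item a Zariski locally trivial fibration multiplies a class by that of its fiber.
\end{itemize}
The last rule applies to torsors under products of the groups $GL(n)$ and $\GG_a$.
The product $[\mathfrak{X}_1]*[\mathfrak{X}_2]$ is the stack of short exact sequences
with subobject in $\mathfrak{X}_1$ and quotient in $\mathfrak{X}_2$, mapped to $\M$ by
the middle term. It is associative and graded by $C(\cA')$. With $q=[\Af^1]$, the
scalars $q$ and $q^n-1$, $n\ge1$, are invertible.

Let $\Lambda$ be obtained from $\QQ[q]$ by inverting $q$ and all $1+q+\dots+q^n$. Call
$x\in\Hall$ {\em regular} if $x=\sum_jc_j(q)[Z_j]$ with $c_j\in\Lambda$ and varieties
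$Z_j$ over $\M$. In this case put
\[ \chi(x)=\sum_jc_j(1)\chi(Z_j),\qquad\chi(x,\nu)=\sum_jc_j(1)\chi(Z_j,\nu), \]
where $\chi(Z,\nu)=\sum_nn\,\chi(\nu^{-1}(n))$. These numbers depend only on $x$.
Indeed, the virtual Poincar\'e polynomial extends to stacks as a rational function
\cite[Section 3]{B1}, and $\chi(x)$ is its value at $-1$. The same applies to the part
of $x$ over each level set of $\nu$.

\begin{Lemma}\label{comm}
Let $x$ and $y$ be regular of degrees $\alpha$ and $\beta$, with
$w(\alpha)w(\beta)=0$. Then $\{x,y\}:=(x*y-y*x)/(q-1)$ is regular, and
\[ \chi(\{x,y\})=\langle\alpha,\beta\rangle\,\chi(x)\chi(y). \]
\end{Lemma}

\begin{proof}
We may assume that $x$ and $y$ are families $F$ and $E$ over varieties $Z_1$ and
$Z_2$. Stratify $Z_1\times Z_2$ so that Proposition~\ref{ext} (1) holds in both
orders. Rescaling a nonzero extension class does not change the middle term. So a
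stratum $S$ contributes
\[ q^{-h^0(E,F)}\Big([S]+(q-1)\big[S\times\PP^{h^1(E,F)-1}\big]\Big) \]
to $x*y$, where $S$ maps to $\M$ by $E\oplus F$ and $\PP^{-1}$ is empty. Its
contribution to $y*x$ is obtained by exchanging $E$ and $F$, and contains the same
class $[S]$. The difference divided by $q-1$ is regular, with Euler characteristic
\[ \big(h^0(F,E)-h^0(E,F)+h^1(E,F)-h^1(F,E)\big)\chi(S). \]
By Proposition~\ref{ext} (2) this is $\langle\alpha,\beta\rangle\chi(S)$. Now sum over
the strata.
\end{proof}

This is the computation behind the unweighted case of \cite[Theorem 5.1]{B1}, which
goes back to Joyce.

\subsection{Filtrations at a wall}
We return to $\gamma$ and $\tau_-<\tau_0<\tau_+$. Take the subalgebra of $\Hall$
graded by $0$ and the classes with $r>0$ and $\mu_{\tau_0}=\mu_0$. The degrees outside
$\Gamma\cup\{0\}$ span an ideal. Denote the quotient by $\Hall_\Gamma$. Its elements
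without constant term are nilpotent.

Let $\delta_\tau(\alpha)=[\M^{ss}_\tau(\alpha)]$. Here and below we omit $\tau$ when
$\alpha$ is unframed, since it then plays no role. In $\Hall_\Gamma$, put
\[ \delta=1+\sum_{\alpha\in\Gamma,\ w(\alpha)=0}\delta(\alpha),\qquad
\delta_\pm=\sum_{\alpha\in\Gamma,\ w(\alpha)=1}\delta_{\tau_\pm}(\alpha). \]

\begin{Lemma}\label{conj}
These sums are finite, and $\delta_+*\delta=\delta*\delta_-$.
\end{Lemma}

\begin{proof}
Write $\cS=\cS_{\tau_0,\mu_0}$, and let $E$ be framed with class in $\Gamma$. The
degrees of its subobjects are bounded above, so semistability of $E$ amounts to
finitely many inequalities which are affine in $\tau$. It therefore holds on a closed
interval of $\RR_{>0}$, possibly empty, and it is strict at the endpoints. By
\eqref{star}, semistability at $\tau_+$ (resp.\ $\tau_-$) is equivalent to
semistability just above (resp.\ below) $\tau_0$.

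As $\tau$ increases, the slope of an unframed subobject is constant. If $E\in\cS$, a
proper framed subobject in $\cS$ has smaller $r$, so its slope grows faster than that
of $E$. Hence:
\begin{itemize}
\item $E$ is $\tau_+$-semistable if and only if it lies in $\cS$ and has no proper
framed subobject in $\cS$;
\item $E$ is $\tau_-$-semistable if and only if it lies in $\cS$ and has no nonzero
unframed subobject in $\cS$.
\end{itemize}
In particular the sums are finite by Lemma~\ref{bdd}.

Now let $E\in\cS$ and consider only subobjects in $\cS$. An intersection of two framed
subobjects is framed, so there is a least one. It is the only framed subobject which
is $\tau_+$-semistable. A sum of two unframed subobjects is unframed, so there is a
greatest one. It is the only unframed subobject with $\tau_-$-semistable quotient.
Thus the stacks defining $\delta_+*\delta$ and $\delta*\delta_-$ both map by an
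equivalence on $\CC$-points to the stack of framed objects of $\cS$ with class in
$\Gamma$.
\end{proof}

This identity is well known; see \cite{CDP}, \cite[Lemma 3.6]{KL}, and, for general
framed categories, \cite{Mo}.

\subsection{Logarithms and invariants}
Let $\tau$, $\alpha$, $Y$, and $G$ be as in section~\ref{pot}. A {\em flag of length
$l$} in $E$ is a chain $0=E^0\subsetneq E^1\subsetneq\dots\subsetneq E^l=E$ in
$\cS_{\tau,\mu_\tau(\alpha)}$. Let $Y_l$ be the variety of points of $Y$ with such a
flag. It is of finite type by Lemma~\ref{bdd}, and empty for $l>r(\alpha)$. Joyce's
logarithm is
\begin{align*}
\epsilon_\tau(\alpha)&=\sum_{l\ge1}\frac{(-1)^{l-1}}{l}
\sum_{\substack{\alpha_1+\dots+\alpha_l=\alpha\\ \mu_\tau(\alpha_j)=\mu_\tau(\alpha)}}
\delta_\tau(\alpha_1)*\dots*\delta_\tau(\alpha_l)\\
&=\frac1{[G]}\sum_{l\ge1}\frac{(-1)^{l-1}}{l}[Y_l].
\end{align*}
Put $\eta_\tau(\alpha)=(q-1)\epsilon_\tau(\alpha)$. If there are no semistable objects
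of class $\alpha$, both elements are zero.

Let $T\cong(\CC^*)^N$ be the diagonal torus of $G$, and let $T'\subset T$ be the
subtorus with first entry $1$. Let $Y_l^\circ\subset Y_l$ be the locus of points whose
stabilizer in $T$ consists of the scalar matrices. It is invariant under
$T'\times\CC^*$, and $T'$ acts freely on it. Any variety with a torus action has an
invariant stratification with strata of the form $O\times S$, where $O$ is an orbit
and the action on $S$ is trivial \cite[Proposition 4.10]{Th}. Choose one for the
action of $T'\times\CC^*$ on $Y_l^\circ$, and let
\[ Z_l=\bigsqcup\,(O/T')\times S. \]
This is a variety over $\M$, and $[Y_l^\circ]=(q-1)^{N-1}[Z_l]$.

\begin{Prop}\label{reg}
The element $\eta_\tau(\alpha)$ is regular. More precisely,
\begin{equation}\label{eta}
\eta_\tau(\alpha)=\frac{(q-1)^N}{[G]}\sum_{l\ge1}\frac{(-1)^{l-1}}{l}[Z_l],
\end{equation}
where $(q-1)^N/[G]$ lies in $\Lambda$ and has the value $1/\prod N_i!$ at $q=1$.
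\end{Prop}

\begin{proof}
The last assertion follows from $[GL(n)]=q^{\binom n2}\prod_{k=1}^n(q^k-1)$. It
remains to show that the complements $Y_l\setminus Y_l^\circ$ cancel in
$\epsilon_\tau(\alpha)$.

For a partition $\pi$ of the set $\{1,\dots,N\}$, let $T_\pi\subset T$ consist of the
elements which are constant on each block. By \eqref{gg}, $\mathrm{End}(E)$ acts
faithfully on $\Sigma(E)$. At a point of $Y_l$, the endomorphisms which preserve the
flag and are diagonal in the basis form a unital subalgebra of $\CC^N$. Its group of
units is the stabilizer in $T$, which is therefore some $T_\pi$. Hence
$Y_l\setminus Y_l^\circ$ is the union of the fixed loci $Y_l^{T_\pi}$ over the
partitions with at least two blocks. The intersection of two such loci is the locus of
the common refinement. By inclusion-exclusion it suffices to prove
\begin{equation}\label{cancel}
\sum_{l\ge1}\frac{(-1)^{l-1}}{l}\big[Y_l^{T_\pi}\big]=0
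\quad\text{when $\pi$ has $p\ge2$ blocks.}
\end{equation}

A point is fixed by $T_\pi$ exactly when $E=F^1\oplus\dots\oplus F^p$, where
$\Sigma(F^j)$ is spanned by the $j$-th block of the basis, and the flag is a direct
sum of filtrations of the $F^j$. The $j$-th filtration amounts to a flag in $F^j$, of
some length $k_j\ge1$, and the set $I_j\subset\{1,\dots,l\}$ of the $k_j$ steps at
which it jumps. The only constraint is $\bigcup I_j=\{1,\dots,l\}$.

For $\bk=(k_1,\dots,k_p)$, let $c_l(\bk)$ be the number of such tuples $(I_j)$. Let
$Y(\bk)$ be the variety of tuples $(F^j)$ of total class $\alpha$, with their bases
and flags of lengths $k_j$, mapped to $\M$ by the direct sum. It does not depend on
$l$, and
\[ \big[Y_l^{T_\pi}\big]=\sum_{\bk}c_l(\bk)[Y(\bk)]. \]
Counting tuples of subsets of a $z$-element set according to their union gives the
polynomial identity
\[ \sum_{l\ge1}c_l(\bk)\binom zl=\prod_{j=1}^p\binom z{k_j}. \]
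The right side is divisible by $z^2$, and the coefficient of $z$ in $\binom zl$ is
$(-1)^{l-1}/l$. This proves \eqref{cancel}.
\end{proof}

The regularity statement is Joyce's no-poles theorem for $\cA'$; see \cite{J3} and
\cite[Theorem 6.3]{B2}. The idea that decomposable objects cancel in the logarithm is
Joyce's, and it also underlies \cite{BR, BIK}. Working with the single torus $T$
avoids the virtual projections and the operators of those papers.

\begin{Def}
The {\em generalized Donaldson-Thomas invariant} is
$J_\tau(\alpha)=-\chi(\eta_\tau(\alpha),\nu)$.
\end{Def}

This is the invariant of \cite[Definition 5.15]{JS} and \cite{KL}, in the form given
to it in \cite[Section 6]{B2}. The agreement can also be read off from the proof
above. Joyce and Song use the relations of \cite[Section 2.4]{JS} to rewrite
$\epsilon_\tau(\alpha)$ as $\sum c_j[S_j\times B\CC^*]$, and their invariant is
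$-\sum c_j\chi(S_j,\nu)$. Those relations replace $[Y_l/G]$ by a combination of the
stacks $[Y_l/T_\pi]$, with rational coefficients depending only on $G$, the
coefficient of $[Y_l/T]$ being $1/\prod N_i!$. The cancellation \eqref{cancel} is
$T$-equivariant, so $Y_l$ may be replaced by $Y_l^\circ$. Finally,
$[Y_l^\circ/T_\pi]$ is piecewise $(T/T_\pi)\times Z_l\times B\CC^*$, which contributes
zero unless $T_\pi=T$. The result is the number obtained from \eqref{eta}.

As in \cite{JS}, a reduced isolated stable object counts $+1$. Accordingly, the weight
in \cite[Theorem 3.4]{KL} is to be read as $-\nu$, the Behrend function after the
scalar automorphisms are removed.

\begin{Prop}\label{sign}
$J_\tau(\alpha)=-(-1)^{(\alpha,\alpha)}\chi(\eta_\tau(\alpha))$.
\end{Prop}

\begin{proof}
By \eqref{eta} it suffices to show that $\chi(Z,\nu)=(-1)^{(\alpha,\alpha)}\chi(Z)$
for each piece $Z=(O/T')\times S$ of $Z_l$. The function $\nu$ is constant along $O$,
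because $G\times\CC^*$ acts on the scheme $Y$. The variety $O/T'$ is a single
$\CC^*$-orbit. If it is not a point, then $\chi(O/T')=0$ and both sides vanish. If it
is a point, the stabilizer of a point of $O$ in $T'\times\CC^*$ surjects onto $\CC^*$.
It also meets $T'$ trivially, so it has the form $\{(g(t),t)\}$. Then
$\nu=(-1)^{(\alpha,\alpha)}$ on $Z$ by Lemma~\ref{fixed}.
\end{proof}

Weighted and unweighted invariants were compared in a similar spirit for local K3
surfaces in \cite{MT}.

Let $L(\cA')$ be the Lie algebra of \cite{KL}. It has a $\QQ$-basis $e_\alpha$ indexed
by the classes with $w\le1$, and
\[ [e_\alpha,e_\beta]
=(-1)^{\langle\alpha,\beta\rangle}\langle\alpha,\beta\rangle\,e_{\alpha+\beta} \]
unless both classes are framed, in which case the bracket is zero. We can now prove
\cite[Theorem 3.8]{KL}.

\begin{Thm}\label{wall}
Let $\gamma$ be a framed class with $r(\gamma)>0$, and let $0<\tau_-<\tau_0<\tau_+$
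satisfy \eqref{star}. This holds in particular if $[\tau_-,\tau_+]$ contains no
critical value other than $\tau_0$. Then
\begin{multline*}
\big(J_{\tau_-}(\gamma)-J_{\tau_+}(\gamma)\big)e_\gamma
=\sum_{l\ge2}\frac1{(l-1)!}\sum_{HN_-(\gamma,\tau_0,l)}\\
\big[J(\gamma_1)e_{\gamma_1},\big[\dots
\big[J(\gamma_{l-1})e_{\gamma_{l-1}},J_{\tau_+}(\gamma_l)e_{\gamma_l}\big]\dots\big]\big].
\end{multline*}
\end{Thm}

\begin{proof}
In $\Hall_\Gamma$, the element $\epsilon=\log\delta$ is the sum of the
$\epsilon(\alpha)$ over the unframed $\alpha\in\Gamma$. Lemma~\ref{conj} gives
\[ \delta_-=\exp(-\epsilon)*\delta_+*\exp(\epsilon)
=\exp(-\mathrm{ad}\,\epsilon)(\delta_+). \]
By \eqref{star}, $\delta_{\tau_\pm}(\alpha)=\epsilon_{\tau_\pm}(\alpha)$ for framed
$\alpha\in\Gamma$. Also $\mathrm{ad}\,\epsilon(\alpha)=\{\eta(\alpha),\cdot\,\}$ for
unframed $\alpha$. Taking the part of degree $\gamma$ and multiplying by $q-1$, we
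obtain the finite sum
\begin{multline}\label{hall}
\eta_{\tau_-}(\gamma)-\eta_{\tau_+}(\gamma)
=\sum_{l\ge2}\frac{(-1)^{l-1}}{(l-1)!}\sum_{HN_-(\gamma,\tau_0,l)}\\
\{\eta(\gamma_1),\{\dots\{\eta(\gamma_{l-1}),\eta_{\tau_+}(\gamma_l)\}\dots\}\}.
\end{multline}
All the nested brackets are regular by Proposition~\ref{reg} and Lemma~\ref{comm}.

For regular $x$ of degree $\alpha$, put $I(x)=(-1)^{(\alpha,\alpha)}\chi(x)e_\alpha$.
Since
\[ (\alpha+\beta,\alpha+\beta)\equiv
(\alpha,\alpha)+(\beta,\beta)+\langle\alpha,\beta\rangle\pmod 2, \]
Lemma~\ref{comm} says that $I(\{x,y\})=[I(x),I(y)]$ when $x$ is unframed.
Proposition~\ref{sign} says that $I(\eta_\tau(\alpha))=-J_\tau(\alpha)e_\alpha$.
Applying $-I$ to \eqref{hall} gives the formula.
\end{proof}

\end{document}
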